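\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rno}{\mathbb{R}^{n+1}}
\newcommand{\bd}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\AF}{|A|^2_F}
\newcommand{\grad}{\upsilon}
\newcommand{\up}{\vec e_{n+1}}
\newcommand{\bQ}{\bar Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{The $Q_k$ flow on complete graphs without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

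\maketitle

\section{Introduction}

This paper concerns the long time existence of the $Q_k$-flow for complete graphs $\Sigma_t\subset\rno$, $n\geq2$, which need not be convex and whose behavior at infinity is arbitrary. For $1\leq k\leq n$, the flow is given by
\begin{equation}\label{eq:flow}
\frac{\bd}{\bd t}X=Q_k(\lambda)\,\vec n,\qquad Q_k=\frac{S_k}{S_{k-1}}, \tag{$*$}
\end{equation}
where $\vec n$ is the upward unit normal and $S_l$ is the $l$-th elementary symmetric polynomial of the principal curvatures $\lambda=(\lambda_1,\dots,\lambda_n)$, with $S_0=1$. The natural domain of the speed is the cone
$$\Gamma_k=\{\lambda: S_1(\lambda)>0,\dots,S_k(\lambda)>0\}.$$
There $Q_k$ is positive, increasing and concave, and it extends continuously by zero to $\bd\Gamma_k$. The condition $\lambda\in\overline\Gamma_k$ is weaker than convexity unless $k=n$.

Closed convex solutions of \eqref{eq:flow} were studied by Andrews \cite{A94,A07}, by Dieter \cite{Di}, and, in the class $C^{1,1}$, by Caputo, Daskalopoulos and Sesum \cite{CDS}. For the mean curvature flow, $k=1$, Ecker and Huisken \cite{EH} proved that every locally Lipschitz entire graph flows for all time. S\'aez and Schn\"urer \cite{SS} and Maurer \cite{Ma} treated complete graphs over open subsets of $\rn$, and showed that these subsets move by a weak mean curvature flow.

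For $k\geq2$, the basic result is due to Choi and Daskalopoulos \cite[Theorem 1.1]{CD}. They assume that $\Sigma_0$ is the graph of a smooth, \emph{convex} function on a convex domain $\Omega_0$, that this function is \emph{proper and bounded below}, and that $Q_k>0$. They obtain a complete convex solution up to a time $T\geq \frac{k}{2(n-k+1)}R^2$, where $R$ is the radius of a ball in $\Omega_0$. The published version of their paper also decides whether $T$ is finite, in terms of the number of directions in which $\Sigma_0$ is unbounded, and shows that if $T<\infty$ then the trace at infinity moves by a lower dimensional $Q_k$-flow. Convex graphs moving by other speeds are treated in \cite{AS,LL}.

The closest work without convexity is that of Xiao \cite{Xi}, on graphs over \emph{bounded} domains which tend to $+\infty$ at the boundary. Its existence proof goes through a Dirichlet problem. It takes a truncation of the initial function to be admissible, and it needs the speed to tend to infinity with a single principal curvature \cite[(1.8)]{Xi}. Although quotients are listed there among the examples, the last condition fails for $Q_k$ when $k\geq2$, since $Q_k(\lambda',\lambda_n)\to Q_{k-1}(\lambda')$ as $\lambda_n\to\infty$.

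We will remove from the theorem of Choi and Daskalopoulos the convexity, the conditions on the domain and on the height, and the strict positivity of the speed. We will also determine the existence time.

A \emph{complete graph} is a non-empty set $\Sigma=\{(x,u(x)):|u(x)|<\infty\}$, where $u:\rn\to[-\infty,+\infty]$ is continuous. Its \emph{shadow} is the open set $\Omega=\{u<+\infty\}$, which is just the domain of the graph if $u>-\infty$. We call $\Sigma$ \emph{$k$-convex} if $u$ is locally $C^{1,1}$ where it is finite and $\lambda\in\overline\Gamma_k$ almost everywhere. It is \emph{strictly $k$-convex} if, moreover, $Q_k$ has a positive essential lower bound on each compact subset of $\Sigma$.

The topology of a non-convex graph may change along the flow, so we work with functions, as in \cite{SS,Ma}. A \emph{solution} of \eqref{eq:flow} is a continuous function $u:\rn\times[0,T')\to[-\infty,+\infty]$, $T'\leq\infty$, such that on the set $\{|u|<\infty,\ t>0\}$ the weak derivatives $u_t$ and $D^2u$ are locally bounded and, almost everywhere,
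$$\lambda\in\overline\Gamma_k,\qquad u_t=\sqrt{1+|Du|^2}\;Q_k(\lambda).$$
Solutions are non-decreasing in $t$. We write $\Sigma_t$ and $\Omega_t$ for the graph and the shadow of $u(\cdot,t)$, and we call $T=\sup\{t:\Sigma_t\neq\emptyset\}$ the \emph{existence time}.

Finally, $\cE_t(\Omega_0)$ denotes the level set flow of an open set $\Omega_0\subset\rn$ with the following inward speed: it is $Q_k$ of the $n-1$ principal curvatures of the boundary when these lie in $\Gamma_k$, and zero otherwise. The definition is recalled in Section \ref{sec:LS}.

\begin{theorem}[Existence]\label{thm:Existence}
Let $\Sigma_0$ be a $k$-convex complete graph, defined by a function $u_0$. Then there is a solution $u:\rn\times[0,\infty)\to[-\infty,+\infty]$ of \eqref{eq:flow} with $u(\cdot,0)=u_0$ which has the following properties.
\begin{enumerate}
\item[{\em (i)}] $\Omega_t=\cE_t(\Omega_0)$ for all $t\geq0$. Hence $T$ is the extinction time of $\cE_t(\Omega_0)$, and it depends only on $\Omega_0$. If $\Sigma_0$ is an entire graph, then so is $\Sigma_t$ for all $t\geq 0$.
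\item[{\em (ii)}] If $\Sigma_0$ is strictly $k$-convex, then the solution is smooth with $Q_k>0$ for $0<t<T$. It is smooth up to $t=0$ if, in addition, $\Sigma_0$ is smooth.
\item[{\em (iii)}] Every solution $\tilde u$ with $\tilde u(\cdot,0)=u_0$ satisfies $\tilde u\leq u$.
\end{enumerate}
\end{theorem}

To estimate $T$, let $r_l=r_l(\Omega_0)$ be the least radius of a closed ball which contains the orthogonal projection of $\Omega_0$ to some $l$-dimensional subspace. Thus $0<r_1\leq\dots\leq r_n\leq\infty$.

\begin{theorem}[Existence time]\label{thm:Time}
Let $u$ be the solution in Theorem \ref{thm:Existence}. If $k=n$, then $\Omega_t=\Omega_0$ for all $t$. If $k<n$, then the following hold.
\begin{enumerate}
\item[{\em (i)}] If $\Omega_0$ contains a ball of radius $R$, then $T\geq\frac{k}{2(n-k)}R^2$. Equality holds when $\Omega_0$ is this ball.
\item[{\em (ii)}] $T\leq3(k+1)\,r_k\,r_{k+1}$.
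\item[{\em (iii)}] If $\Omega_0$ is convex, then $T\geq c\,r_k\,r_{k+1}$ with $c=c(n)>0$.
\end{enumerate}
\end{theorem}

So over a convex domain $T$ is comparable to $r_kr_{k+1}$, whereas the lower bound by the inradius is of order $r_1^2$. Our last result shows that the solution is unique in the setting of \cite{CD}, but not in the generality of Theorem \ref{thm:Existence}.

\begin{theorem}[Uniqueness and non-uniqueness]\label{thm:Uniqueness}\
\begin{enumerate}
\item[{\em (i)}] The solution in Theorem \ref{thm:Existence} is the only solution with initial data $u_0$ in each of the following cases:
\begin{enumerate}
\item[{\em (a)}] the region above $\Sigma_0$ is star-shaped with respect to every point of some ball, as it is when $u_0$ is convex;
\item[{\em (b)}] $u_0$ is finite and uniformly continuous on $\rn$;
\item[{\em (c)}] $u_0>-\infty$, and $\Omega_0$ is bounded with a $C^2$ boundary whose principal curvatures lie in $\Gamma_k\subset\R^{n-1}$.
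\end{enumerate}
\item[{\em (ii)}] If $n\geq k+4$, then there is a smooth strictly $k$-convex complete graph with two smooth solutions. One has a finite existence time, and the other exists for all time.
\end{enumerate}
\end{theorem}

For convex mean curvature flow, uniqueness is known from \cite{DS,ADS}.

\begin{remark}[Questions left open]
In the example of Theorem \ref{thm:Uniqueness}(ii), $u_0$ takes both values $\pm\infty$. We do not decide whether uniqueness holds whenever $u_0>-\infty$, or whenever $n\leq k+3$. If $Q_k$ vanishes somewhere on $\Sigma_0$, flat sides may persist \cite{CDS}, and we only prove that $\Sigma_t$ is locally $C^{1,1}$. Initial data less regular than $C^{1,1}$ are not considered.
\end{remark}

\noindent{\em Discussion of the proof of Theorem \ref{thm:Existence}}: The local estimates follow known lines. We use the cut-off function of Ecker and Huisken \cite{EH}, which is available because $\sum_i\bd Q_k/\bd\lambda_i$ is bounded on $\Gamma_k$. The curvature is bounded by the method of Sheng, Urbas and Wang \cite{SUW}, which was adapted to flows in \cite{CD} and \cite[Theorem 3.3]{Xi}.

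The main difficulty is to find approximate solutions. Closed non-convex hypersurfaces may develop singularities, and truncating a graph destroys $k$-convexity. We therefore extend $Q_k$ to a concave function of all symmetric matrices, and we prove the estimates for uniformly parabolic regularizations of this extension. The local lower bound on the speed, which keeps the curvatures in $\Gamma_k$, requires the speed to be non-negative to begin with. We arrange this by a forcing term which vanishes on a large ball. Since the forcing only pushes upward, the approximate solutions are subsolutions of a level set equation. This identifies their limit and its shadow, with no assumption on fattening.

\begin{notation}\
\begin{enumerate}
\item Points of $\rno$ are written $X=(x,z)$, and $B_R\subset\rno$ is the open ball of radius $R$ about the origin. The \emph{region above} $\Sigma_t$ is $U_t=\{(x,z):z>u(x,t)\}$.
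\item $g_{ij}$ is the \emph{metric} and $h_{ij}=\langle\nabla_i\nabla_jX,\vec n\rangle$ is the \emph{second fundamental form}. The largest principal curvature is $\lambda_{\max}$.
\item $\grad=\sqrt{1+|Du|^2}$ is the \emph{gradient function}, and $w=\grad^{-1}=\langle\vec n,\up\rangle$.
\item The principal curvatures are the eigenvalues of
$$A=A[u]=\grad^{-1}\gamma\,D^2u\,\gamma,\qquad \gamma=(I+Du\otimes Du)^{-1/2}.$$
We regard $\Gamma_k$ also as a set of symmetric matrices, and $Q_k$ as a function on it. The operator norm is $\|\cdot\|$.
\end{enumerate}
\end{notation}

\section{Preliminaries}\label{sec:Pre}

In this section we extend and regularize the speed. We then derive the evolution equations and the first two local estimates.

We use the following classical facts; see \cite{CNS,HS}. The set $\Gamma_k$ is an open convex cone of matrices. On it $Q_k$ is smooth, concave and homogeneous of degree one, and $DQ_k$ is positive definite. Maclaurin's inequality gives $Q_k\leq CS_k^{1/k}$, so that $Q_k$ tends to zero at $\bd\Gamma_k$. Also, with $S_{-1}=0$,
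\begin{equation}\label{eq:trace}
\tr DQ_k=(n-k+1)-(n-k+2)\frac{S_kS_{k-2}}{S_{k-1}^2}\leq n\qquad\text{on }\Gamma_k.
\end{equation}

\begin{proposition}\label{prop:Extension}
For a symmetric $n\times n$ matrix $A$, let
$$\bQ(A)=\inf_{B\in\Gamma_k}\tr\big(DQ_k(B)A\big).$$
Then $\bQ$ is concave, non-decreasing, positively homogeneous of degree one and $O(n)$-invariant. It satisfies
$$|\bQ(A)-\bQ(A')|\leq n\|A-A'\|,\qquad \bQ(A)\leq c_0\tr A,\qquad c_0=\tfrac{n-k+1}{kn}.$$
Moreover, $\bQ=Q_k$ on $\overline\Gamma_k$ and $\bQ<0$ outside $\overline\Gamma_k$.
\end{proposition}

\begin{proof}
The first properties follow from the definition, \eqref{eq:trace} and $DQ_k(I)=c_0I$. For $A,B\in\Gamma_k$, concavity and Euler's identity give $Q_k(A)\leq\tr(DQ_k(B)A)$, with equality if $B=A$. Hence $\bQ=Q_k$ on $\overline\Gamma_k$. If $\bQ(A)\geq0$, then $\bQ(A+sI)>0$ for all $s>0$ by concavity and homogeneity. So the ray $A+sI$, $s>0$, does not meet $\bd\Gamma_k$. It lies in $\Gamma_k$ for large $s$, and therefore $A\in\overline\Gamma_k$.
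\end{proof}

Fix a smooth $O(n)$-invariant probability density $\mu$ on the symmetric matrices, supported in $\{\|B\|\leq1\}$. For $0<\epsilon\leq1$ we define
$$F(A)=F_\epsilon(A)=\int\bQ(A-\epsilon B)\,\mu(B)\,dB+\epsilon\tr A+(n+1)\epsilon .$$

\begin{proposition}\label{prop:Regularization}
The function $F$ is smooth, concave and $O(n)$-invariant, and it converges to $Q_k$ in $C^\infty_{\rm loc}(\Gamma_k)$ as $\epsilon\to0$. For every symmetric matrix $A$,
\begin{gather}
\epsilon\leq F(A)-\bQ(A)-\epsilon\tr A\leq3n\epsilon,\label{eq:F value}\\
DF(A)\geq\epsilon I,\qquad \tr DF(A)\leq2n,\label{eq:F elliptic}\\
0\leq\sigma(A):=F(A)-\tr(DF(A)A)\leq3n\epsilon,\label{eq:F Euler}\\
|A|\leq C(n)\big(1+(\lambda_{\max})_++(-F(A))_+\big).\label{eq:F norm}
\end{gather}
\end{proposition}

\begin{proof}
Everything up to \eqref{eq:F elliptic} is immediate from Proposition \ref{prop:Extension}. Denote the integral by $P(A,\epsilon)$. It is jointly homogeneous of degree one, and $|\bd_\epsilon P|\leq n$. Hence $\sigma=\epsilon\,\bd_\epsilon P+(n+1)\epsilon$, which gives \eqref{eq:F Euler}. Finally, $F\leq(c_0+\epsilon)\tr A+3n$ bounds $\tr A$ from below, and every eigenvalue is at least $\tr A-(n-1)\lambda_{\max}$. This gives \eqref{eq:F norm}.
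\end{proof}

A smooth function $u:\rn\times[0,\infty)\to\R$ will be called an \emph{$F$-flow in $B_R$} if $\epsilon\leq1/(6R)$, if $u_t\geq0$ everywhere, and if $u_t=\grad F(A)$ wherever $(x,u(x,t))\in\overline B_R$. In $B_R$ we compute in local parametrizations with $\bd_tX=F\vec n$, and we set
$$F^{ij}=\frac{\bd F}{\bd h_{ij}},\qquad\cL=F^{ij}\nabla_i\nabla_j,\qquad\AF=F^{ij}h_{il}h^l_j,\qquad\psi=\psi_R=R^2-|X|^2-5nt.$$
The part of the space-time graph on which $\psi\geq0$ is compact.

\begin{proposition}\label{prop:Evolution}
An $F$-flow in $B_R$ satisfies, in $B_R$,
\begin{align}
(\bd_t-\cL)\psi&\leq0,\label{eq:psi}\\
(\bd_t-\cL)w&=\AF\,w,\qquad(\bd_t-\cL)F=\AF\,F,\label{eq:w}\\
(\bd_t-\cL)h^i_j&=F^{pq,rs}\nabla^ih_{pq}\nabla_jh_{rs}+\AF\,h^i_j+\sigma\,h^i_lh^l_j.\label{eq:h}
\end{align}
\end{proposition}

\begin{proof}
For any normal speed $F$ we have $\bd_t\vec n=-\nabla F$ and $\bd_th^i_j=\nabla^i\nabla_jF+Fh^i_lh^l_j$; see \cite{A94}. The second formula gives the equation for $F$. Together with Simons' identity
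$$F^{pq}\nabla^i\nabla_jh_{pq}=\cL h^i_j+\AF h^i_j-F^{pq}h_{pq}\,h^i_lh^l_j,$$
it also gives \eqref{eq:h}. The Codazzi equations yield $\cL\vec n=-\nabla F-\AF\vec n$, and hence the equation for $w$. Finally, $(\bd_t-\cL)X=\sigma\vec n$. So, by \eqref{eq:F elliptic} and \eqref{eq:F Euler},
\[
(\bd_t-\cL)\psi=-5n-2\sigma\langle X,\vec n\rangle+2\tr DF\leq-n+6n\epsilon R\leq0.\qedhere
\]
\end{proof}

\begin{theorem}[Gradient estimate and lower bound of speed]\label{thm:Gradient}
Consider an $F$-flow in $B_R$. Let $q$ be either $w$ or $F$, and let $c\geq0$. If $q\geq c\psi$ holds on $\{\psi>0\}$ at $t=0$, then it holds on all of $\{\psi>0\}$.
\end{theorem}

\begin{proof}
In $\overline B_R$ we have $w>0$ and $F=wu_t\geq0$. Hence $q-c\psi\geq0$ where $\psi=0$. By \eqref{eq:psi} and \eqref{eq:w}, we also have $(\bd_t-\cL)(q-c\psi)\geq0$ where $\psi>0$. The maximum principle applies.
\end{proof}

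\section{Curvature estimate}\label{sec:CE}

We now bound the curvature, using the test function of \cite{SUW,Xi}. What matters for us is that the bound is independent of $\epsilon$, and that the curvatures are not assumed to lie in any cone.

\begin{theorem}[Curvature estimate]\label{thm:Curvature}
Consider an $F$-flow in $B_R$ with $w\geq2\delta>0$ on $\{\psi\geq0\}$. Then, on this set,
$$\psi^3\lambda_{\max}\leq C(n,\delta,R)\Big(1+\sup_{\Sigma_0\cap B_R}|A|\Big).$$
\end{theorem}

\begin{proof}
The function $\psi^3\lambda_{\max}/(w-\delta)$ attains its maximum on $\{\psi\geq0\}$. We may assume that the maximum is positive and is attained at a point $(p_0,t_0)$ with $t_0>0$. It suffices to bound $\psi^3\lambda_{\max}$ there by $C(n,\delta,R)$.

Choose normal coordinates on $\Sigma_{t_0}$ at $p_0$ in which $h_{ij}(p_0,t_0)=\lambda_i\delta_{ij}$ and $\lambda_1=\lambda_{\max}$. Then $F^{ij}=F_i\delta_{ij}$ at this point. Since $h_{11}/g_{11}\leq\lambda_{\max}$ with equality at $(p_0,t_0)$, the function
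$$W=\log\frac{h_{11}}{g_{11}}+3\log\psi-\log(w-\delta)$$
has a local maximum at $(p_0,t_0)$. At that point $\nabla_i$, $\cL$ and $\bd_t$ act on $h_{11}/g_{11}$ as they do on the tensor component $h^1_1$. Set
$$a_i=\frac{\nabla_ih_{11}}{\lambda_1},\qquad b_i=\frac{\nabla_iw}{w-\delta},\qquad c_i=\frac{\nabla_i\psi}{\psi},\qquad Z=\frac{2R}{\psi}.$$
From $\nabla W=0$ and $\nabla_iw=-\lambda_i\langle\nabla_iX,\up\rangle$ we get
\begin{equation}\label{eq:CE gradient}
a_i=b_i-3c_i,\qquad|b_i|\leq|\lambda_i|/\delta,\qquad|c_i|\leq Z.
\end{equation}
We have $(\bd_t-\cL)W\geq0$ and $w/(w-\delta)\geq1+\delta$. Thus Proposition \ref{prop:Evolution} yields
\begin{equation}\label{eq:CE main}
0\leq\sigma\lambda_1-\delta\AF+\sum_iF_i\,(a_i^2-b_i^2+3c_i^2)+\frac1{\lambda_1}F^{pq,rs}\nabla_1h_{pq}\nabla_1h_{rs}.
\end{equation}

Let
$$J=\{i:F_i>10F_1\ \text{ and }\ |\lambda_i|<\lambda_1/5\}.$$
For a symmetric matrix $B$ one has \cite[Theorem 5.1]{A07}
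$$F^{pq,rs}B_{pq}B_{rs}=\sum_{p,q}\frac{\bd^2F}{\bd\lambda_p\bd\lambda_q}B_{pp}B_{qq}+\sum_{p\neq q}\frac{F_p-F_q}{\lambda_p-\lambda_q}B_{pq}^2,$$
where the quotient is understood as a limit if $\lambda_p=\lambda_q$. By concavity, the first sum and each term of the second are non-positive. Since $\nabla_1h_{1i}=\nabla_ih_{11}$, the last term in \eqref{eq:CE main} is therefore at most
$$-2\sum_{i\in J}\frac{(F_i-F_1)\lambda_1}{\lambda_1-\lambda_i}\,a_i^2\leq-2\cdot\frac9{10}\cdot\frac56\sum_{i\in J}F_ia_i^2=-\frac32\sum_{i\in J}F_ia_i^2.$$
Also, $3c_i^2=\frac13(b_i-a_i)^2\leq b_i^2+\frac12a_i^2$. Hence the total contribution of the indices $i\in J$ to the last two terms of \eqref{eq:CE main} is non-positive.

If $i\notin J$, then $F_i\leq10F_1$ or $\lambda_1^2\leq25\lambda_i^2$. In both cases $F_i\lambda_1^2\leq25\AF$. Moreover, by \eqref{eq:CE gradient},
$$a_i^2-b_i^2+3c_i^2=-6b_ic_i+12c_i^2\leq\frac\delta2\lambda_i^2+\frac{30}{\delta^3}Z^2 .$$
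Finally, \eqref{eq:F elliptic} and \eqref{eq:F Euler} give $\sigma\lambda_1^2\leq3n\epsilon\lambda_1^2\leq3n\AF$. Altogether, \eqref{eq:CE main} becomes
$$0\leq\AF\Big(-\frac\delta2+\frac{3n}{\lambda_1}+\frac{750\,n\,Z^2}{\delta^3\lambda_1^2}\Big).$$
As $\AF>0$, we conclude that $\lambda_1\leq C(n,\delta)(1+2R/\psi)$. Since $\psi\leq R^2$, the theorem follows.
\end{proof}

\begin{corollary}[Local estimates]\label{cor:Local}
Let $r>0$ and $R=r\sqrt{5n+3}$. Consider an $F$-flow in $B_R$ with $\grad+|A|\leq M$ and $F\geq m\geq0$ on $\Sigma_0\cap B_R$. Then on $\Sigma_t\cap B_r$, for $0\leq t\leq r^2$, we have
$$\grad+|A|+u_t\leq C(n,r,M),\qquad F\geq\frac m{5n+3}.$$
\end{corollary}

\begin{proof}
Let $R'=r\sqrt{5n+2}$. Where $\psi_{R'}\geq0$ we have $\psi_R\geq r^2$. Since $\psi_R\leq R^2$, Theorem \ref{thm:Gradient} gives $\grad\leq(5n+3)M$ and $F\geq m/(5n+3)$ there. On $B_r\times[0,r^2]$ we have $\psi_{R'}\geq r^2$, so Theorem \ref{thm:Curvature}, applied in $B_{R'}$, bounds $\lambda_{\max}$. Then \eqref{eq:F norm} bounds $|A|$, and \eqref{eq:F value} bounds $u_t=\grad F$.
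\end{proof}

\section{The level set flow}\label{sec:LS}

In this section we recall the level set flow and relate it to complete graphs. Let $Q^+=\max(\bQ,0)$. This function equals $Q_k$ on $\Gamma_k$ and zero elsewhere. In particular, it vanishes on matrices of rank less than $k$. In $\R^N$, where $N=n$ or $N=n+1$, consider the equation
\begin{equation}\label{eq:LS}
\phi_t+G(D\phi,D^2\phi)=0,\qquad G(p,Y)=Q^+\big(-Y|_{p^\perp}\big).
\end{equation}
Here $Y|_{p^\perp}$ is the restriction of the quadratic form $Y$ to $p^\perp$, with a zero eigenvalue appended if $N=n$. The operator $G$ is geometric, degenerate elliptic and continuous for $p\neq0$, and $0\leq G\leq n\|Y\|$.

Solutions of \eqref{eq:LS} are understood in the viscosity sense, with the semicontinuous envelopes of $G$ at $p=0$. An equivalent definition uses, at points where the gradient of the test function vanishes, only test functions whose Hessian vanishes there too. We need the following standard results \cite{CGG,GGIS,Gi}.

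\begin{enumerate}
\item[(L1)] Let $\phi$ be a bounded upper semicontinuous subsolution and $\chi$ a bounded lower semicontinuous supersolution on $\R^N\times[0,T')$. If $\phi(\cdot,0)\leq g\leq\chi(\cdot,0)$ for some Lipschitz function $g$, then $\phi\leq\chi$.
\item[(L2)] Each bounded Lipschitz function $g$ is the initial value of a unique bounded continuous solution $\phi_g$ on $\R^N\times[0,\infty)$. If $g_j\to g$ locally uniformly, with uniform bounds on $|g_j|$ and $|Dg_j|$, then $\phi_{g_j}\to\phi_g$ locally uniformly.
\item[(L3)] A continuous non-decreasing function of a subsolution (supersolution) is a subsolution (supersolution). The indicator function of a set $\{\phi\geq l\}$, where $\phi$ is a subsolution, is a subsolution. So is the indicator function of the closed region bounded by a smooth closed solution of \eqref{eq:flow} which moves inward.
\item[(L4)] Let $\phi_i$ be uniformly bounded subsolutions for operators $G_i$ with $|G_i-G|\leq C\|Y\|/i$. Then their upper half-relaxed limit is a subsolution of \eqref{eq:LS}.
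\end{enumerate}

Since $G\geq0$, each $\phi_g$ is non-increasing in $t$. For an open set $V\subset\R^N$ we define
$$\cE_t(V)=\bigcup_g\,\{\phi_g(\cdot,t)>0\},\qquad T(V)=\sup\{t:\cE_t(V)\neq\emptyset\},$$
where the union is over all Lipschitz functions $g\geq0$ with compact support in $V$. The set $\bigcup_t\cE_t(V)\times\{t\}$ is relatively open in $\R^N\times[0,\infty)$, and it is monotone in $V$. Part (i) below shows that $\cE_t(V)$ is the usual open level set flow.

\begin{proposition}\label{prop:Shadow}\
\begin{enumerate}
\item[{\em (i)}] If $g\geq0$ is bounded and Lipschitz, then $\cE_t(\{g>0\})=\{\phi_g(\cdot,t)>0\}$.
\item[{\em (ii)}] Let $U_0$ be the region above a complete graph with shadow $\Omega_0$. Then the projection of $\cE_t(U_0)$ to $\rn$ is $\cE_t(\Omega_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A Lipschitz function with compact support in $\{g>0\}$ is at most $Cg$ for some $C$. So the inclusion $\subset$ follows from (L1). For the other one, apply (L2) to the functions $(g-1/j)_+(1-|\cdot|/j)_+$.

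(ii) First let $g$ be a bounded Lipschitz function on $\rn$. The solution in $\rno$ with initial value $g(x)$ is independent of $z$, by uniqueness. Using test functions independent of $z$, we see that it solves \eqref{eq:LS} in $\rn$. Hence it equals $\phi_g(x,t)$.

If $g\geq 0$ has compact support in $U_0$, then $g\leq\max_zg(\cdot,z)$, and the latter function has compact support in $\Omega_0$. By (L1), the projection of $\cE_t(U_0)$ lies in $\cE_t(\Omega_0)$.

Conversely, let $g\geq0$ have compact support in $\Omega_0$, and let $\phi_g(x_0,t)>0$. Choose $M$ with $u_0<M$ on the support of $g$. Then
$$g_j(x,z)=g(x)\,\big(1-|z-M-j|/j\big)_+$$
has compact support in $U_0$, and $g_j(x,z+M+j)\to g(x)$ locally uniformly. By (L2), $\phi_{g_j}(x_0,M+j,t)>0$ for large $j$.
\end{proof}

A function with locally bounded $u_t$ and $D^2u$ has a parabolic second order expansion almost everywhere, and it obeys the parabolic version of Bony's maximum principle; see \cite{CKS}. Consequently, it solves a continuous degenerate parabolic equation in the viscosity sense if and only if it does so almost everywhere. We set
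$$\Phi[u](x,z,t)=\max\big(0,\min(z-u(x,t),1)\big).$$

\begin{proposition}\label{prop:Avoidance}
If $u$ is any solution of \eqref{eq:flow}, then $\Phi[u]$ is a continuous solution of \eqref{eq:LS} in $\rno$. Moreover,
\begin{enumerate}
\item[{\em (i)}] $\cE_t(U_0)\subset U_t$;
\item[{\em (ii)}] if $V$ is open and $\dist(U_0,\rno\setminus V)>0$, then $U_t\subset\cE_t(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Where $u$ is finite, the function $\phi=z-u$ satisfies $G(D\phi,D^2\phi)=\grad\,Q^+(A)$. So $\phi$ solves \eqref{eq:LS} there, and so does $\Phi[u]$, by (L3). Near a point at which $u$ is infinite, $\Phi[u]$ is constant. This proves the first claim.

A Lipschitz function with compact support in $U_0$ is at most $C\,\Phi[u](\cdot,0)$, so (L1) gives (i). For (ii), choose a Lipschitz function $0\leq g\leq1$ which equals $1$ on $U_0$ and vanishes outside $V$. Then $\Phi[u]\leq\phi_g$, and Proposition \ref{prop:Shadow}(i) applies.
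\end{proof}

\section{Long time existence}\label{sec:LTE}

In this section we prove Theorem \ref{thm:Existence}. We first solve the forced equation which will provide the approximate solutions.

\begin{proposition}\label{prop:Periodic}
Fix $\epsilon$ and a lattice in $\rn$. Let $a(x)$ be smooth and periodic. Let $f(x,z)\geq0$ be smooth, periodic in $x$, and bounded together with each of its derivatives. If $\sqrt{1+|Da|^2}\,F(A[a])+f(x,a)\geq0$, then the problem
\begin{equation}\label{eq:forced}
u_t=\grad\,F(A[u])+f(x,u),\qquad u(\cdot,0)=a,
\end{equation}
has a smooth periodic solution on $\rn\times[0,\infty)$, and $u_t\geq0$.
\end{proposition}

\begin{proof}
By \eqref{eq:F elliptic}, the equation is strictly parabolic on a torus. So it has a smooth solution on a maximal interval $[0,t_*)$. Suppose that $t_*<\infty$. In this proof, constants may depend on $\epsilon$, $a$, $f$ and $t_*$.

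The functions $u_t$ and $D_lu$ solve linear parabolic equations with zero order coefficient $f_z$ and with source terms $0$ and $f_{x_l}$, respectively. Hence $0\leq u_t\leq C$ and $|Du|\leq C$. In particular, $w\geq2\delta$ for some $\delta>0$, and $F\geq-C$. By \eqref{eq:F norm}, $|A|\leq C(1+(\lambda_{\max})_+)$.

Parametrize the graphs so that $\bd_tX=F\vec n+Y(X)$, where $Y=f\,\up$. The field $Y$ adds the terms
$$\langle D_{X_i}Y,X_j\rangle+\langle X_i,D_{X_j}Y\rangle,\qquad-g^{ij}\langle D_{X_i}Y,\vec n\rangle X_j,\qquad\langle D^2Y(X_i,X_j),\vec n\rangle+h_{ij}\langle D_{\vec n}Y,\vec n\rangle$$
to $\bd_tg_{ij}$, $\bd_t\vec n$ and $\bd_th_{ij}$, respectively, where $X_i=\nabla_iX$. So it changes $\bd_tw$ by at most $C$, and $\bd_th^i_j$ by at most $C(1+|A|)$.

Given $t_1<t_*$, consider a maximum point of $\lambda_{\max}/(w-\delta)$ for $t\leq t_1$. Suppose that $t>0$ and $\lambda_1=\lambda_{\max}\geq1$ there. The computation leading to \eqref{eq:CE main} applies with $\psi\equiv1$, so that $c_i=0$ and $a_i=b_i$. With the additional terms it gives
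$$0\leq3n\epsilon\lambda_1-\delta\epsilon\lambda_1^2+C.$$
Therefore $|A|$ is bounded on $[0,t_*)$. The equation is then uniformly parabolic, and it is concave in $D^2u$. The Krylov--Evans and Schauder estimates \cite{Kr,Li} bound all derivatives up to $t_*$, which contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Existence}]
We construct solutions $u_{ij}$ of \eqref{eq:forced}, for $j\geq4$ and $i\geq j+4$, which are $F$-flows in $B_{j-1}$ when $i$ is large. The solution $u$ will be the limit of a diagonal sequence.

\medskip

\noindent{\em Step 1: The approximate solutions.} The sets
$$D_j=\{x:|x|\leq j,\ u_0(x)\leq j\}$$
are compact and exhaust $\Omega_0$, and $D_j$ lies in the interior of $D_{j+1}$. Choose a smooth function $0\leq\eta_j\leq1$ which equals $1$ on $D_{j+2}$ and is supported in $D_{j+3}$. Choose also a smooth non-decreasing function $\chi_j(s)\geq s$ which equals $s$ for $s\geq-j-2$ and is constant for $s\leq-j-3$. Set
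$$a_{ij}=\eta_j\,\big(\chi_j(u_0)+1/j\big)+(1-\eta_j)\,i .$$
This is a $C^{1,1}$ function on $\rn$, and
\begin{equation}\label{eq:data}
a_{ij}\geq\max(u_0+1/j,\,-j-3)\ \text{ on }D_{j+3},\qquad a_{ij}=i\ \text{ outside }D_{j+3}.
\end{equation}
We have $a_{ij}\geq j+2$ where $u_0>j+2$, and $a_{ij}\leq-j-1$ at points of $D_{j+2}$ where $u_0<-j-2$. Hence, in $B_{j+1}$, the graph of $a_{ij}$ coincides with $\Sigma_0+\up/j$.

Let $\epsilon=1/i$, and let $a=a_{ij}*\varphi_\tau$ be a standard mollification of radius $\tau\leq1/i$. We take $\tau$ so small that $a_{ij}$ oscillates by at most $1/i$ on balls of radius $\tau$. Suppose that $(x,a(x))\in\overline B_j$. Then $a_{ij}=u_0+1/j$ within distance $\tau$ of $x$. The matrix $A$ is linear in the Hessian, and $Da_{ij}$ is Lipschitz, so
$$A[a](x)=(A[u_0]*\varphi_\tau)(x)+O(\tau),$$
uniformly in such $x$. By Jensen's inequality, $\bQ(A[a])\geq Q_k(A[u_0])*\varphi_\tau-C\tau$ at $x$. Also $\tr A[a]\geq-C\tau$ there. After decreasing $\tau$, \eqref{eq:F value} gives
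\begin{equation}\label{eq:initial speed}
F_\epsilon(A[a])\geq Q_k(A[u_0])*\varphi_\tau\geq0\qquad\text{wherever }(x,a(x))\in\overline B_j.
\end{equation}

Let $\zeta\geq0$ be a smooth function on $\rno$ which vanishes on $\overline B_{j-1}$ and equals $1$ outside $B_j$. Extend $a$ and $\zeta$ periodically in $x$ from the cube $[-2i,2i]^n$, and put $f=\Lambda\zeta$. By \eqref{eq:initial speed}, Proposition \ref{prop:Periodic} applies if the constant $\Lambda$ is large. We call the resulting solution $u_{ij}$.

\medskip

\noindent{\em Step 2: The diagonal sequence.} Fix $j$. Since $f\geq0$ and $\bd_tu_{ij}\geq0$, \eqref{eq:F value} implies that
$$\bd_tu_{ij}\geq\grad\,\max\big(0,\ \bQ(A)+i^{-1}\tr A\big)$$
everywhere. Thus $\Phi[u_{ij}]$ is a subsolution of the geometric equation obtained from \eqref{eq:LS} by replacing $Q^+$ with $\max(0,\bQ+i^{-1}\tr)$. By (L4), the upper half-relaxed limit $\Phi_j$ of $\Phi[u_{ij}]$, as $i\to\infty$, is a subsolution of \eqref{eq:LS}.

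We have $u_{ij}\geq a_{ij}-1/i$ on the cube for all times. By \eqref{eq:data}, $\Phi_j(\cdot,0)$ vanishes outside the closed set
$$K_j=\big\{(x,z):x\in D_{j+3},\ z\geq\max(u_0(x)+1/j,\,-j-3)\big\}.$$
This set is the union of the upward translates of a compact subset of $U_0$, so it has positive distance from $\rno\setminus U_0$. Take a Lipschitz function $0\leq g\leq1$ which equals $1$ on $K_j$ and vanishes outside $U_0$. Then $\Phi_j\leq\phi_g$ by (L1). By Proposition \ref{prop:Shadow}(i), $\Phi_j$ vanishes on the compact set
$$Z_j=\{(X,t):|X|\leq j,\ 0\leq t\leq j,\ X\notin\cE_t(U_0)\}.$$
Hence $\Phi[u_{ij}]\to0$ uniformly on $Z_j$. We choose $i=i(j)\geq6j$ so large that $u_j:=u_{i(j)j}$ satisfies
\begin{equation}\label{eq:diagonal}
\Phi[u_j]\leq1/j\qquad\text{on }Z_j.
\end{equation}
Then $u_j$ is an $F$-flow in $B_{j-1}$, and $u_j(\cdot,0)\to u_0$ pointwise in $[-\infty,+\infty]$.

\medskip

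\noindent{\em Step 3: Passing to the limit.} Fix $r>0$, and let $R=r\sqrt{5n+3}$. For large $j$, the quantity $\grad+|A|$ on the part of the graph of $u_j(\cdot,0)$ in $B_R$ is bounded in terms of its essential supremum on $\Sigma_0\cap B_{R+1}$. This supremum is finite, because $\Sigma_0$ is a closed set. Corollary \ref{cor:Local} gives
\begin{equation}\label{eq:bounds}
|Du_j|+|D^2u_j|+|\bd_tu_j|\leq C(r)\qquad\text{where }(x,u_j)\in B_r,\ t\leq r^2.
\end{equation}
So the truncations of $u_j$ at the levels $\pm r/2$ are uniformly Lipschitz on $\{|x|\leq r/2\}\times[0,r^2]$. As $r$ is arbitrary, a subsequence of $\arctan u_j$ converges locally uniformly. Its limit is $\arctan u$, where $u:\rn\times[0,\infty)\to[-\infty,+\infty]$ is continuous and $u(\cdot,0)=u_0$.

The bounds \eqref{eq:bounds} and the inequality $u_t\geq0$ pass to the limit. Since $F_\epsilon\to\bQ$ locally uniformly, $u$ solves $u_t=\grad\,\bQ(A)$ on $\{|u|<\infty\}$ in the viscosity sense, and hence almost everywhere. In particular, $\bQ(A)\geq0$. By Proposition \ref{prop:Extension}, this means that $A\in\overline\Gamma_k$ and $\bQ(A)=Q_k(A)$. Thus $u$ is a solution of \eqref{eq:flow}.

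\medskip

\noindent{\em Step 4: Proof of {\rm (i)} and {\rm (iii)}.} By \eqref{eq:diagonal}, we have $U_t\subset\cE_t(U_0)$. Proposition \ref{prop:Avoidance}(i) gives the opposite inclusion, so that
\begin{equation}\label{eq:identification}
U_t=\cE_t(U_0).
\end{equation}
Applying Proposition \ref{prop:Avoidance}(i) to another solution $\tilde u$, we obtain (iii). Proposition \ref{prop:Shadow}(ii) yields $\Omega_t=\cE_t(\Omega_0)$. The function $u(\cdot,t)\geq u_0$ is continuous and not identically $-\infty$. Hence $\Sigma_t\neq\emptyset$ exactly when $\Omega_t\neq\emptyset$, and so $T=T(\Omega_0)$. Finally, $\cE_t(\rn)=\rn$, as one sees from $g\equiv1$. Thus $u$ is finite everywhere if $u_0$ is.

\medskip

\noindent{\em Step 5: Proof of {\rm (ii)}.} Suppose that $Q_k\geq m>0$ on $\Sigma_0\cap B_{R+1}$. By \eqref{eq:initial speed} and Corollary \ref{cor:Local}, we have $F_\epsilon(A[u_j])\geq m/(5n+3)$ on the set in \eqref{eq:bounds}. For large $j$, \eqref{eq:F value} then shows that $A[u_j]$ lies in
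\begin{equation}\label{eq:compact}
\{A:|A|\leq C(r),\ \bQ(A)\geq m/(10n+6)\}.
\end{equation}
This is a compact convex subset of $\Gamma_k$, and $F_\epsilon\to Q_k$ smoothly near it. So the equations $\bd_tu_j=\grad F_\epsilon(A[u_j])$ are concave and uniformly parabolic there, with smooth bounds independent of $j$. The Krylov--Evans and Schauder estimates \cite{Kr,Li} bound all derivatives of $u_j$ locally for $t>0$. If $\Sigma_0$ is smooth, then the initial data converge locally smoothly, and these estimates hold up to $t=0$. This proves (ii).
\end{proof}

\begin{remark}\label{rem:Constants}
The constants in \eqref{eq:bounds} and \eqref{eq:compact} depend only on $n$, $r$, and the bounds for $\grad+|A|$ and $1/Q_k$ on $\Sigma_0\cap B_{R+1}$. Both estimates hold for the limit $u$.
\end{remark}

\section{The existence time}\label{sec:Time}

We now estimate $T=T(\Omega_0)$. The upper bounds here and in the next section come from the following barrier argument.

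\begin{proposition}\label{prop:Barrier}
Let $V\subset\rn$ be open, let $\Theta\in C^\infty(\rn)$, and let $c>0$. Assume that at each $x\in V$ we have
$$Q^+\big(D^2\Theta(x)|_{p^\perp}\big)\geq c$$
for $p=D\Theta(x)$ if $D\Theta(x)\neq0$, and for all $p\neq0$ if $D\Theta(x)=0$. Then $T(V)\leq c^{-1}\osc_V\Theta$.
\end{proposition}

\begin{proof}
Otherwise there are $t_1>0$ and $c'<c$ with $c't_1>\osc_V\Theta$ and $\cE_{t_1}(V)\neq\emptyset$. Choose $g$ with compact support in $V$, and $l>0$, such that the set $Z=\{\phi_g\geq l,\ t\leq t_1\}$ contains a point with $t=t_1$. Since $\phi_g\leq g$, the set $Z$ is a compact subset of $V\times[0,t_1]$. The function $\Theta+c't$ attains its maximum $M$ on $Z$ at a point with $t>0$. There, $1+M-\Theta-c't$ touches the indicator function of $Z$ from above. By (L3), we get $-c'+c\leq0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Time}]
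If $k=n$, then $G\equiv0$ in $\rn$, and so $\cE_t(\Omega_0)=\Omega_0$. Let $k<n$.

(i) We have $Q_k(1,\dots,1,0)=(n-k)/k$. Hence $\big(R^2-|x|^2-2(n-k)t/k\big)_+$ solves \eqref{eq:LS} in $\rn$. The claim follows from Proposition \ref{prop:Shadow}(i) and monotonicity.

(ii) Assume that $r_{k+1}<\infty$. After a rigid motion, $y=(x_1,\dots,x_k)$ satisfies $|y|\leq r_k$ on $\Omega_0$. A $(k+1)$-dimensional subspace which realizes $r_{k+1}$ contains a unit vector orthogonal to the $y$-space. We take it as the next coordinate direction, so that $\osc_{\Omega_0}x_{k+1}\leq2r_{k+1}$. Let
$$\Theta=\tfrac12|y|^2+r_k\,x_{k+1}.$$
On $\Omega_0$, the non-zero eigenvalues of $D^2\Theta$ restricted to $D\Theta^\perp$ are $1$, with multiplicity $k-1$, and $r_k^2/(r_k^2+|y|^2)\geq\frac12$. So Proposition \ref{prop:Barrier} applies with $c=1/(k+1)$. It remains to note that $\osc_{\Omega_0}\Theta\leq\frac12r_k^2+2r_kr_{k+1}\leq3r_kr_{k+1}$.

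(iii) Let $K_0\subset\Omega_0$ be a closed ellipsoid with semi-axes $a_1\leq\dots\leq a_n$. Under the $Q_k$-flow in $\rn$, it evolves through smooth strictly convex bodies $K_t$ and shrinks to a point at a finite time $t_*$. This is proved in \cite{A07}, and in \cite{GH} for $n=2$. By (L1) and (L3), we have $K_t\subset\cE_t(\Omega_0)$ for $t<t_*$. Hence $T\geq t_*$.

Let $V_l$ be the $l$-th intrinsic volume, and let $\omega_l$ be the volume of the unit ball in $\R^l$. Recall from \cite{Sc} that $V_{n-l}(K)=(l\omega_l)^{-1}\int_{\bd K}S_{l-1}$ for $l\geq1$. Under an inward normal speed $q$, the derivative of $V_{n-l}$ is $-\omega_l^{-1}\int_{\bd K}q\,S_l$ for $l\geq0$. Therefore
$$\frac d{dt}V_{n-k+1}(K_t)=-\frac1{\omega_{k-1}}\int_{\bd K_t}S_k=-2\pi V_{n-k-1}(K_t)\geq-2\pi V_{n-k-1}(K_0).$$
Comparing $K_0$ with inscribed and circumscribed boxes, we see that $V_l(K_0)$ is comparable to the product of the $l$ largest semi-axes. It follows that
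$$T\geq t_*\geq\frac{V_{n-k+1}(K_0)}{2\pi V_{n-k-1}(K_0)}\geq c(n)\,a_ka_{k+1}.$$

Now let $\Omega^R=\Omega_0\cap\{|x|<R\}$. By John's theorem, we can choose $K_0\subset\Omega^R$ such that its dilate by the factor $2n$ about its center contains $\Omega^R$. Then $r_l(\Omega^R)\leq2na_l$. Finally, $r_l(\Omega^R)\to r_l(\Omega_0)$ as $R\to\infty$. Indeed, if these radii stay bounded, then the corresponding subspaces and balls converge along a subsequence.
\end{proof}

\section{Uniqueness and non-uniqueness}\label{sec:Unique}

In this last section we prove Theorem \ref{thm:Uniqueness}. The dilation used in case (a) is a familiar device for compact sets; see \cite{BSS,CDS}.

\begin{proof}[Proof of Theorem \ref{thm:Uniqueness}{\rm (i)}]
Let $\tilde u$ be another solution, with regions $\tilde U_t$. We claim that there are maps $P_j(X)=\theta_jX+Y_j$ tending to the identity, and times $\tau_j\geq0$ tending to $0$, such that
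\begin{equation}\label{eq:distance}
\dist\big(P_j(\tilde U_{\tau_j}),\,\rno\setminus U_0\big)>0.
\end{equation}
Assume this for the moment. The sets $P_j(\tilde U_{\tau_j+t/\theta_j^2})$ are the regions above a solution of \eqref{eq:flow}. By Proposition \ref{prop:Avoidance}(ii) and \eqref{eq:identification}, they lie in $U_t$. Since $\tilde u$ is continuous, letting $j\to\infty$ gives $\tilde U_t\subset U_t$. Then $\tilde u=u$, by Theorem \ref{thm:Existence}(iii).

In case (a), we may assume that the ball is $B_r$. Then $\theta U_0+B_{(1-\theta)r}\subset U_0$ for $0<\theta<1$, so \eqref{eq:distance} holds for dilations, with $\tau_j=0$. In case (b), it holds for upward translations, again with $\tau_j=0$.

In case (c), let $d(x)$ be the signed distance to $\bd\Omega_0$, positive inside. There are $c,r>0$ such that $d$ is $C^2$ and $G(Dd,D^2d)\geq c$ on $\{|d|<r\}$. For $0<\eta<r$, the function
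$$\max\big(0,\min(1,(d(x)-ct+\eta)/\eta)\big)$$
is thus a supersolution of \eqref{eq:LS} in $\rno$ for $t<r/c$. It lies above $\Phi[\tilde u]$ at $t=0$, and hence afterwards. Letting $\eta\to0$ and using $\tilde u\geq u_0$, we find for small $\tau>0$ that
$$\tilde U_\tau+\tau\up\subset\{(x,z):d(x)\geq c\tau,\ z\geq u_0(x)+\tau\}.$$
The right hand side is the union of the upward translates of a compact subset of $U_0$. This proves \eqref{eq:distance}.
\end{proof}

The example for (ii) is a tube whose radius decays at an integrable rate in the horizontal directions. One solution keeps the axis of the tube forever. In the other, the tube closes up from infinity in finite time.

\begin{proof}[Proof of Theorem \ref{thm:Uniqueness}{\rm (ii)}]
Write $x=(y,\xi)\in\R^k\times\R^{n-k}$ and $s=\sqrt{1+|\xi|^2}$.

\medskip

\noindent{\em Step 1: The initial graph.} Since $n-k\geq4$, we have
$$\Delta_\xi\,s^{-3/2}=-\tfrac32s^{-7/2}\Big(n-k-\tfrac72\,\tfrac{|\xi|^2}{s^2}\Big)\leq-\tfrac34s^{-7/2}.$$
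The first and second derivatives of $s^{-3/2}\tanh(z/s)$ in $(\xi,z)$ are $O(s^{-5/2})$ and $O(s^{-7/2})$, uniformly in $z$. So we can fix $0<\eta<1$ such that
$$\rho_0(\xi,z)=s^{-3/2}\big(1+\eta\tanh(z/s)\big)$$
satisfies
$$\Delta\rho_0\leq-\tfrac12s^{-7/2},\qquad|D^2\rho_0|\leq Cs^{-7/2},\qquad|D\rho_0|\leq C,\qquad\bd_z\rho_0>0.$$
For $0\leq b\leq1$ and $0<\alpha\leq\frac1{10}$, let $\rho=\alpha(\rho_0+b)$ and $U^b_0=\{|y|<\rho(\xi,z)\}$. This is the region above the smooth complete graph $\Sigma^b_0$ of the function
$$u^b_0=s\,\tanh^{-1}\Big(\eta^{-1}\big[(|y|/\alpha-b)s^{3/2}-1\big]\Big),$$
where $\tanh^{-1}$ is extended by $-\infty$ on $(-\infty,-1]$ and by $+\infty$ on $[1,\infty)$.

Let $L=\sqrt{1+|D\rho|^2}$. The principal curvatures of $\Sigma^b_0$ are $\kappa=1/(\rho L)$, with multiplicity $k-1$, and the eigenvalues $\nu=(\nu_1,\dots,\nu_{n-k+1})$ of $-L^{-1}(I+D\rho\otimes D\rho)^{-1}D^2\rho$. For small $\alpha$ we have
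$$\kappa\geq\frac1{6\alpha},\qquad|\nu|\leq C\alpha s^{-7/2},\qquad S_1(\nu)\geq\frac\alpha4s^{-7/2}.$$
Consequently,
$$S_l(\lambda)=\kappa^l\Big(\tbinom{k-1}{l}+O(\alpha^2)\Big)\quad\text{for }l<k,\qquad S_k(\lambda)=\kappa^{k-1}S_1(\nu)\big(1+O(\alpha^2)\big).$$
We fix $\alpha$ so small that all the graphs $\Sigma^b_0$ are strictly $k$-convex. Let $u^b$ be the corresponding solutions from Theorem \ref{thm:Existence}. Our initial graph is $\Sigma_0=\Sigma^0_0$.

\medskip

\noindent{\em Step 2: The solution $u^0$ has a finite existence time.} The shadow $\Omega_0$ lies in $\{|y|<\frac15s^{-3/2}\}$. On this set, the function
$$\Theta=\tfrac12|y|^2+\beta(r),\qquad r=|\xi|,\quad\beta(r)=-(1+r^2)^{-1/4},$$
is bounded. We have
$$\beta'=\tfrac12rs^{-5/2},\qquad\beta''=\big(\tfrac12-\tfrac34r^2\big)s^{-9/2}\geq-\tfrac34.$$
For $r\leq\frac12$, the Hessian of $\Theta$ is uniformly positive definite. For $r\geq\frac12$, we have $\beta'\geq\frac15s^{-3/2}>|y|$. The eigenvalues of $D^2\Theta$ restricted to $D\Theta^\perp$ are then $1$, with multiplicity $k-1$, the number $\beta'/r>0$, with multiplicity $n-k-1$, and
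$$\frac{(\beta')^2+\beta''|y|^2}{(\beta')^2+|y|^2}\geq\frac18.$$
They are all positive, and $k$ of them are at least $\frac18$. So $Q^+\geq\frac1{8k}$ there. Proposition \ref{prop:Barrier} shows that $T(\Omega_0)<\infty$.

\medskip

\noindent{\em Step 3: A solution which exists for all time.} Let $b>0$. Choose a smooth function $g\geq0$ of $y$ alone, supported in $\{|y|<\alpha b\}$, with $g(0)>0$. For every $p\neq0$ in the $y$-space, $D^2g|_{p^\perp}$ has rank less than $k$. Hence $g$ is a stationary solution of \eqref{eq:LS} in $\rno$. Since $\{g>0\}\subset U^b_0$, Proposition \ref{prop:Shadow}(i) and \eqref{eq:identification} imply that
\begin{equation}\label{eq:axis}
u^b(0,\xi,t)=-\infty\qquad\text{for all }\xi\text{ and all }t\geq0.
\end{equation}

On each ball, the graphs $\Sigma^b_0$ have bounds for $\grad$, $|A|$ and $1/Q_k$ which are uniform in $b$, and they converge smoothly to $\Sigma_0$ as $b\to0$. By Remark \ref{rem:Constants}, we can repeat Steps 3 and 5 of the proof of Theorem \ref{thm:Existence}. Along a sequence $b\to0$, the functions $u^b$ converge to a solution $\tilde u$ with initial graph $\Sigma_0$, which is smooth with $Q_k>0$ where it is finite. It inherits \eqref{eq:axis}, and it equals $+\infty$ for large $|y|$. By continuity, its graph is non-empty for every $t\geq0$.
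\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R. Alessandroni and C. Sinestrari, \emph{Evolution of convex entire graphs by curvature flows}, Geom. Flows 1 (2015), 111--125.

\bibitem{A94} B. Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations 2 (1994), 151--171.

\bibitem{A07} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. 608 (2007), 17--33.

\bibitem{ADS} S. Angenent, P. Daskalopoulos and N. Sesum, \emph{Dynamics of convex mean curvature flow}, arXiv:2305.17272.

\bibitem{BSS} G. Barles, H. M. Soner and P. E. Souganidis, \emph{Front propagation and phase field theory}, SIAM J. Control Optim. 31 (1993), 439--469.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

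\bibitem{CDS} M. C. Caputo, P. Daskalopoulos and N. Sesum, \emph{On the evolution of convex hypersurfaces by the $Q_k$ flow}, Comm. Partial Differential Equations 35 (2010), 415--442.

\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

\bibitem{CD} K. Choi and P. Daskalopoulos, \emph{The $Q_k$ flow on complete non-compact graphs}, arXiv:1603.03453 (2016), whose numbering we use; published version in Calc. Var. Partial Differential Equations 61 (2022).

\bibitem{CKS} M. G. Crandall, M. Kocan and A. \'Swi\c{e}ch, \emph{$L^p$-theory for fully nonlinear uniformly parabolic equations}, Comm. Partial Differential Equations 25 (2000), 1997--2053.

\bibitem{DS} P. Daskalopoulos and M. S\'aez, \emph{Uniqueness of entire graphs evolving by mean curvature flow}, arXiv:2110.12026.

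\bibitem{Di} S. Dieter, \emph{Nonlinear degenerate curvature flows for weakly convex hypersurfaces}, Calc. Var. Partial Differential Equations 22 (2005), 229--251.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991), 547--569.

\bibitem{GH} M. Gage and R. S. Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. 23 (1986), 69--96.

\bibitem{Gi} Y. Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. 40 (1991), 443--470.

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999), 45--70.

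\bibitem{Kr} N. V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, 1987.

\bibitem{LL} G. Li and Y. Lv, \emph{Evolution of complete noncompact graphs by powers of curvature function}, arXiv:1901.04099.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Ma} W. Maurer, \emph{Shadows of graphical mean curvature flow}, arXiv:1604.05238.

\bibitem{SS} M. S\'aez and O. C. Schn\"urer, \emph{Mean curvature flow without singularities}, J. Differential Geom. 97 (2014), 545--570.

\bibitem{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, \emph{Interior curvature bounds for a class of curvature equations}, Duke Math. J. 123 (2004), 235--264.

\bibitem{Xi} L. Xiao, \emph{General curvature flow without singularities}, arXiv:1604.05743.

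\end{thebibliography}

\end{document}
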